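# Bayesian Optimal Stopping: Short Horizons and a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** AmaniHamedani, Aouad, Işık, Kesselheim and Saberi recently gave a $(1-\varepsilon)$-approximation of the best online policy for stopping a sequence of $n$ arbitrarily correlated rewards, given probability and value oracles. The exponent of $n$ in their running time is $O(1/\varepsilon+\log^* n)$. We give a short, elementary proof of their theorem, based on two reductions between stopping problems. *Normalization* divides each reward by a sampled estimate of the prophet's reward. *Thinning* discards most stopping opportunities at almost no loss. After these reductions, a fixed threshold is nearly optimal. The proof also gives a better running time: a fixed polynomial times $2^{O(\varepsilon^{-1}\log^2(2/\varepsilon))}$.

## 1. Introduction

An online decision-maker can be compared with a *prophet*, who sees the future, or with a *philosopher*, who decides online but has unlimited computing power. When rewards are correlated, the philosopher solves a dynamic program over exponentially many histories. It is natural to ask how well an efficient algorithm can imitate it.

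**Bayesian setup.** AmaniHamedani et al. (2026) study this question when one of $K$ hidden worlds generates $n$ rewards, each taking one of $m$ values. Given the world, the rewards are independent and identically distributed (IID), independent (NON-IID), or arbitrarily correlated (CORREL). Their main theorem is a $(1-\varepsilon)$-approximation of the philosopher with running time

$$\mathrm{poly}\big(Km\,n^{d}\,(1/\varepsilon)^{1/\varepsilon^2}\big),\qquad d=\begin{cases}1/\varepsilon+\log^* n&\text{in CORREL},\\ 1/\varepsilon+\log^*\min\{n,2K\}&\text{in NON-IID},\\ 1/\varepsilon&\text{in IID}.\end{cases}\tag{1}$$

**Research questions.** Their proof alternates a randomized primal improvement with a dual update, starting from a baseline algorithm chosen for each model. It then analyzes a recursive estimator whose accuracy and failure probability change from level to level. *Can this machinery be avoided? Is the iterated logarithm necessary?*

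### 1.1. Preview of Our Results

One argument answers both questions in all three models.

**Theorem 1 (Informal).** *The philosopher can be approximated within $1-\varepsilon$ in time $\mathrm{poly}(K,m,n)\cdot 2^{O(\varepsilon^{-1}\log^2(2/\varepsilon))}$.*

The formal statement, Theorem 2, implies all three bounds in (1). It also gives a polynomial-time approximation scheme for NON-IID and CORREL, which AmaniHamedani et al. left open. We do not revisit their separate results on competing with the prophet.

### 1.2. Our Techniques and Contributions

**Sampling noise as part of the problem.** We turn one stopping problem into another by attaching Monte Carlo estimates to the observations. The new problem can be sampled *exactly*, so the reduction can be repeated as a black box. The whole error analysis is one variance bound.

**A threshold that always succeeds.** Repeated normalization pushes the largest reward toward $1$ on every path, whatever the samples turn out to be. The final rule therefore accepts the first reward close to $1$. It needs neither a baseline algorithm nor a mixture of policies.

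**A short horizon.** Each normalization multiplies the sampling cost by a polynomial in the horizon. We therefore shorten the horizon before iterating. A time is kept only if some simulated future never matches its reward. Few times are kept, and a gambler who wants to stop can almost always wait for a kept time that pays at least as much.

### 1.3. Related Literature

**Multiplicative duality.** The closest work is AmaniHamedani et al. (2026). We take from it the idea of reweighting paths by the prophet's reward. With exact conditional expectations, our normalization is their dual update without its floor, written as a change of measure. That update is related to the multiplicative dual of Jamshidian (2007) and to the iterative bounds of Chen and Glasserman (2007).

**Bounded rewards.** For rewards in $[0,1]$ and horizon $T$, Chen and Goldberg (2018) obtain additive error $\varepsilon$ in time $\exp(O(\varepsilon^{-2}))\,T^{O(1/\varepsilon)}$. Our Lemma 3 is a multiplicative version of their pathwise telescoping argument. Inequality (5) below is due to Hill and Kertz (1983), and we include its proof.

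**Last passage times.** We have not found the thinning lemma in the literature. It was suggested by Azéma's result that, under continuity assumptions, the compensator of a last passage time has an exponentially distributed total mass. See Nikeghbali and Platen (2013) for background. No result from that theory is used here.

## 2. Problem Formulation and Preliminaries

### 2.1. Bayesian Optimal Stopping

A hidden world is drawn from a known prior $\pi$ on $[K]$. It determines the joint law of rewards $X_1,\dots,X_n$, which lie in a given set of $m$ nonnegative numbers. An algorithm $\mathcal A$ sees the rewards in order and irrevocably accepts one. Write $r(\mathcal A)$ for its expected reward, $h_t$ for the history through time $t$, and $M=\max_tX_t$.

**Information access model.** We use the model of AmaniHamedani et al. A probability oracle returns $\Pr[X_{t+1}=x\mid h_t]$, and a value oracle returns $\mathbb E[M\mid h_t]$. Oracle calls, arithmetic operations and uniform random draws take unit time.

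In IID and NON-IID, both oracles can be computed in time $\mathrm{poly}(K,m,n)$ from the marginals $D_s^{(k)}$ of the worlds. The posterior is $w_k\propto\pi_k\prod_{s\le t}D_s^{(k)}(X_s)$, and the next reward has law $\sum_kw_kD^{(k)}_{t+1}$. Moreover, $\Pr[M\le x\mid h_t]=\sum_kw_k\prod_{s>t}D_s^{(k)}([0,x])$ for $x\ge\max_{s\le t}X_s$.

**Benchmarks.** Let $\mathsf{ON}=\max_\tau\mathbb E[X_\tau]$, the maximum being over stopping times, and let $\mathsf{OFF}=\mathbb E[M]$. We may assume $\mathsf{OFF}>0$. Since stopping at a fixed time is allowed,

$$\mathsf{OFF}\le\sum_t\mathbb E[X_t]\le n\cdot\mathsf{ON}.\tag{2}$$

### 2.2. Sampled Problems and Reductions

**Definition 1.** A *problem* $\Pi$ of horizon $T$ is a random path of $T$ finite-valued observations, with a reward $Y_t\in[0,1]$ determined by each history $h_t$. It comes with a *sampler*, which completes any given history according to its conditional law and writes out the full path with its rewards. The sampler has *cost* $c$ if its expected running time is at most $c$ on every history, including the empty one.

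Histories and paths always have positive probability. A *rule* is a possibly randomized stopping time $\tau\in[T]$. The *value* of $\Pi$ is $V(\Pi)=\max_\tau\mathbb E[Y_\tau]$, and the *ratio* of $\tau$ is $\mathbb E[Y_\tau]/V(\Pi)$.

**Labels.** We will attach to each time $t$ a *label*, computed from fresh sampler calls at $h_t$. Given the path, the labels are independent, and the law of the $t$-th label depends only on $h_t$. Thus, whatever the law of the path, the labels through time $t$ reveal nothing about the future beyond what $h_t$ reveals.

A rule that reads labels is just a randomized rule for $\Pi$. Let $W$ be a function of the unlabeled path, and let $U_t$ be determined by the labeled history at time $t$. Conditioning on each event $\{\tau=t\}$ gives

$$\mathbb E[W\,U_\tau]=\mathbb E[Z_\tau U_\tau],\qquad\text{where } Z_t=\mathbb E[W\mid h_t].\tag{3}$$

**Definition 2.** A problem $\Pi$ with sampler cost $c$ *reduces* to $\Pi'$ with *loss* $\lambda$ and *overhead* $C$ if both of the following hold:

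- $\Pi'$ has a sampler of cost $Cc$.
- Every rule of ratio $r$ for $\Pi'$ can be run on $\Pi$ with ratio at least $r-\lambda$, using additional expected time at most $Cc$ on every path.

When reductions are composed, losses add and overheads multiply. As a first example, raise each reward by at most $\gamma$, keeping it at most $1$. The value does not decrease, and a rule of ratio $r$ in the new problem earns at least $rV(\Pi)-\gamma$ in the old one. The loss is therefore $\gamma/V(\Pi)$.

Throughout, $\mathrm{poly}$ and $O(\cdot)$ hide only absolute constants.

## 3. Approximation Algorithm

**Theorem 2.** *For every $0<\varepsilon\le1$, there is an online algorithm $\mathcal A$ with $r(\mathcal A)\ge(1-\varepsilon)\mathsf{ON}$ on every CORREL instance, whose worst-case running time is*

$$\mathrm{poly}(m,n)\cdot2^{O(\varepsilon^{-1}\log^2(2/\varepsilon))}.$$

*For IID and NON-IID instances given by their marginals, the same holds with $\mathrm{poly}(K,m,n)$ in place of $\mathrm{poly}(m,n)$.*

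This implies (1), because $d\ge1$ in each case and $\varepsilon^{-1}\log^2(2/\varepsilon)=O(1+\varepsilon^{-2}\log(1/\varepsilon))$.

Section 3.1 makes the rewards bounded. Sections 3.2 and 3.3 give the two reductions, and Section 3.4 combines them.

### 3.1. Warm-up: Bounded Rewards via the Value Oracle

**Lemma 1.** *The input defines a problem $\Pi_0$ with horizon $n$, sampler cost $\mathrm{poly}(m,n)$ and value at least $1/n$. A rule of ratio $r$ for $\Pi_0$ earns $r\cdot\mathsf{ON}$ on the input.*

**Proof.** Let $Z_t=\mathbb E[M\mid h_t]$ and $Y_t=X_t/Z_t\in[0,1]$. If $Z_t=0$, all rewards vanish, so we put $Y_t=0$ and stop there. Define $\Pi_0$ by the rewards $Y_t$ and the path law $\Pr_0[\omega]=\Pr[\omega]\,M(\omega)/\mathsf{OFF}$. By (3), every rule satisfies

$$\mathbb E[X_\tau]=\mathbb E[Z_\tau Y_\tau]=\mathbb E[MY_\tau]=\mathsf{OFF}\cdot\mathbb E_0[Y_\tau].$$

So ratios are preserved, and $V(\Pi_0)=\mathsf{ON}/\mathsf{OFF}\ge1/n$ by (2).

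Under $\Pr_0$, the observation after $h_t$ equals $x$ with probability proportional to $\Pr[X_{t+1}=x\mid h_t]\cdot\mathbb E[M\mid h_t,X_{t+1}=x]$. The oracles supply these weights, which gives the sampler. ∎

### 3.2. Normalization

We now repeat this construction with samples in place of the value oracle. Let $\Pi$ have horizon $T$ and rewards in $[\delta,1]$, where $\delta>0$. Fix an accuracy $\eta\in(0,1)$, and put

$$R=\max_tY_t,\qquad p=\mathbb E[R],\qquad N=\big\lceil (T/(\delta\eta))^2\big\rceil.$$

> **Normalization**
>
> 1. Label time $t$ with the average $\widehat Z_t$ of $R$ over $N$ independent completions of $h_t$, drawn by the sampler of $\Pi$.
> 2. Multiply the probability of each labeled path by $R/p$.
> 3. Use the rewards $Y'_t=Y_t/\widehat Z_t$. Call the resulting problem $\Pi'$.

Step 2 changes neither the set of possible paths nor the law of the labels given the path. Every completion of $h_t$ contains the reward $Y_t$, so $Y_t\le\widehat Z_t\le1$. At time $T$ there is nothing to sample, so $\widehat Z_T=R$. Hence, for every outcome of the samples,

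$$Y_t\le Y'_t\le1\qquad\text{and}\qquad Y'_T=Y_T/R.\tag{4}$$

In particular, $\Pi'$ again has rewards in $[\delta,1]$.

**Lemma 2.** *$\Pi$ reduces to $\Pi'$ with loss $2\eta$ and overhead $\mathrm{poly}(T/(\delta\eta))$. Moreover,*

$$V(\Pi')\ge\frac{1-\eta}{1+\ln(1/V(\Pi))}.$$

**Proof.** *Overhead.* To sample $\Pi'$ from a labeled history, draw a completion in $\Pi$ and accept it with probability $R$, repeating until one is accepted. The accepted path has exactly the reweighted conditional law, and the expected number of trials is at most $1/\delta$. Then attach the missing labels, using at most $TN$ further calls. To run a rule for $\Pi'$ on $\Pi$, compute the labels as the observations arrive. This also takes at most $TN$ calls.

*Loss.* Write $V=V(\Pi)$, $V'=V(\Pi')$ and $Z_t=\mathbb E[R\mid h_t]$, and let $\mathbb E'$ denote expectation in $\Pi'$. For any rule $\tau$ that may read the labels, (3) gives

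$$p\,\mathbb E'[Y'_\tau]=\mathbb E[RY'_\tau]=\mathbb E[Z_\tau Y'_\tau],\qquad\text{whereas}\qquad\mathbb E[Y_\tau]=\mathbb E[\widehat Z_\tau Y'_\tau].$$

Given $h_t$, the label $\widehat Z_t$ has mean $Z_t$ and variance at most $1/N$. Since $Y'_\tau\le1$ and $Y_\tau\ge\delta$,

$$\big|p\,\mathbb E'[Y'_\tau]-\mathbb E[Y_\tau]\big|\le\sum_t\mathbb E|Z_t-\widehat Z_t|\le\frac T{\sqrt N}\le\eta\,\mathbb E[Y_\tau].$$

Taking $\tau$ optimal for $\Pi$ gives $pV'\ge(1-\eta)V$. Taking $\tau$ of ratio $r$ for $\Pi'$ then gives

$$\mathbb E[Y_\tau]\ge\frac{rpV'}{1+\eta}\ge\frac{1-\eta}{1+\eta}\,rV\ge(r-2\eta)V.$$

*Value.* Accepting the first reward that is at least $q$ earns at least $q\Pr[R\ge q]$. Thus $\Pr[R\ge q]\le V/q$, and

$$p=\int_0^1\Pr[R\ge q]\,dq\le V+\int_V^1\frac Vq\,dq=V\Big(1+\ln\frac1V\Big).\tag{5}$$

Combining this with $pV'\ge(1-\eta)V$ proves the last claim. ∎

**Lemma 3.** *After $J\ge1$ successive normalizations of $\Pi$, every path contains a reward of at least $\delta^{1/J}$.*

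**Proof.** Fix a path. Let $Y^{(j)}_t$ be its rewards after $j$ normalizations, and let $R_j=\max_tY_t^{(j)}$. By (4), we have $R_0\le\dots\le R_J$ and $Y_T^{(j)}=R_jY_T^{(j+1)}$. Therefore

$$\delta\le Y_T^{(0)}=R_0\cdots R_{J-1}\,Y_T^{(J)}\le R_J^{\,J}.\qquad∎$$

### 3.3. Thinning

Let $\Pi$ be any problem of horizon $T$ and positive value, and let $L$ be a positive integer.

> **Thinning**
>
> 1. Round each reward up to the nearest number in $\{1/L,2/L,\dots,1\}$. Write $Y_t$ for the rounded rewards.
> 2. At each time $t$, draw $L$ independent completions of $h_t$. *Mark* $t$ if, in at least one of them, every reward after time $t$ is smaller than $Y_t$.
> 3. Allow stopping only at the first $L^3$ marked times. Call the resulting problem $\Pi'$.

The marks are labels, and time $T$ is always marked. Formally, the $i$-th observation of $\Pi'$ is the stretch of the labeled path after the $(i-1)$-th mark, up to and including the $i$-th mark. Its reward is the rounded reward at that mark.

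If there are fewer than $L^3$ marks, we pad with empty observations of reward $Y_T$. Stopping at one of these means stopping at time $T$. So $\Pi'$ has horizon $L^3$ and rewards in $[1/L,1]$.

**Lemma 4.** *$\Pi$ reduces to $\Pi'$ with loss $3/(L\,V(\Pi))$ and overhead $\mathrm{poly}(T,L)$.*

**Proof.** A history of $\Pi'$ is a labeled history of $\Pi$. Completing it takes one sampler call, plus at most $TL$ calls for the marks. Computing the marks online also takes at most $TL$ calls. This gives the overhead. We bound the loss in three steps.

*Step 1: There are few marks.* Call $t$ a *backward record* if $Y_t>Y_s$ for all $s>t$. By a union bound over the $L$ completions, the probability that $t$ is marked is at most $L$ times the probability that it is a backward record. The backward records of a path have distinct rewards, so there are at most $L$ of them. The expected number of marks is thus at most $L^2$. By Markov's inequality, there are more than $L^3$ marks with probability at most $1/L$.

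*Step 2: Waiting for a mark is safe.* Fix $y$, and call a time $s$ *good* if $Y_s\ge y$. We claim that for every history $h_t$ at which $t$ is good,

$$\Pr[\text{no time }s\ge t\text{ is both good and marked}\mid h_t]\le1/L.\tag{6}$$

We use backward induction on $t$. The case $t=T$ holds because $T$ is marked. For $t<T$, let $a$ be the probability, given $h_t$, that no later time is good.

Any completion with no later good time causes $t$ to be marked. So $t$ is unmarked with probability at most $(1-a)^L$. Apply the induction hypothesis at the next good time, if there is one. It shows that no later time is both good and marked with probability at most $a+1/L$. These two events are independent given $h_t$, so the left side of (6) is at most

$$(1-a)^L\Big(a+\frac1L\Big)\le\frac{e^{-aL}(1+aL)}L\le\frac1L.$$

*Step 3: The value is almost preserved.* Let $\tau$ be an optimal deterministic rule for the rounded rewards, ignoring the marks. It earns at least $V(\Pi)$. In $\Pi'$, accept the first marked time $s\ge\tau$ with $Y_s\ge Y_\tau$, or the last step if no such time is offered. This is a valid rule, since $\Pi'$ reveals the whole history up to each mark.

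Apply (6) at $h_\tau$ with $y=Y_\tau$. Together with Step 1, it shows that this rule collects at least $Y_\tau$ except with probability $2/L$. Hence $V(\Pi')\ge V(\Pi)-2/L$. Undoing the rounding costs at most $1/L$, so a rule of ratio $r$ for $\Pi'$ earns at least $rV(\Pi)-3/L$ in $\Pi$. ∎

### 3.4. Completing the Proof of Theorem 2

Set

$$\beta=\frac\varepsilon8,\qquad u=1+\ln n,\qquad L=\Big\lceil\frac{6u}\beta\Big\rceil,\qquad J=\Big\lceil\frac{\ln L}\beta\Big\rceil.$$

> **Algorithm 1**
>
> 1. Take $\Pi_0$ from Lemma 1, and replace each reward $Y_t$ by $\max\{Y_t,\beta/n\}$.
> 2. Normalize once, with $\delta=\beta/n$ and $\eta=\beta$.
> 3. Thin with parameter $L$.
> 4. Normalize $J$ times, with $\delta=1/L$ and $\eta=\beta/J$.
> 5. Accept the first reward of the final problem that is at least $1-\beta$.

The problems are never written down. The algorithm only calls their samplers to label the observations as they arrive.

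**Approximation ratio.** Line 1 has loss at most $\beta$, since $V(\Pi_0)\ge1/n$. By Lemma 2, Line 2 has loss $2\beta$ and leaves a value of at least $(1-\beta)/u\ge1/(2u)$. By Lemma 4, Line 3 then has loss at most $6u/L\le\beta$. Line 4 has total loss $2\beta$.

By Lemma 3, every path of the final problem contains a reward of at least $L^{-1/J}\ge e^{-\beta}\ge1-\beta$. That problem has value at most $1$, so Line 5 has ratio at least $1-\beta$. Algorithm 1 therefore earns at least $(1-7\beta)\mathsf{ON}$.

**Running time.** After Line 3, the sampler cost is $\mathrm{poly}(m,n,1/\beta)$ and the horizon is $L^3$. Since $1/\beta\le L$ and $J\le L^2$, each normalization in Line 4 has overhead $L^{O(1)}$. On every input path, the expected running time is thus at most an explicit bound

$$B=\mathrm{poly}(m,n,1/\beta)\cdot L^{O(J)}.$$

To estimate $L^{O(J)}$, use $L\le7u/\beta$ and $J\ln L=O(\beta^{-1}\ln^2L)$.

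- If $u\le\beta^{-2}$, then $J\ln L=O(\beta^{-1}\ln^2(1/\beta))$.
- If $u>\beta^{-2}$, then $J\ln L=O(\sqrt u\,\ln^2(7u))=O(u)$, so $L^{O(J)}=\mathrm{poly}(n)$.

In both cases, $B\le\mathrm{poly}(m,n)\cdot2^{O(\varepsilon^{-1}\log^2(2/\varepsilon))}$.

To obtain a worst-case bound, abort and accept the current observation once $nB/\beta$ steps have been used. By Markov's inequality, this happens with probability at most $\beta/n$ on every input path. By (2), it costs at most $(\beta/n)\mathsf{OFF}\le\beta\cdot\mathsf{ON}$. The resulting algorithm earns at least $(1-8\beta)\mathsf{ON}=(1-\varepsilon)\mathsf{ON}$ within the stated time.

For IID and NON-IID, computing the oracles as in Section 2.1 multiplies the time by $\mathrm{poly}(K,m,n)$. ∎

## 4. Conclusion and Open Questions

The philosopher can be approximated by changing the problem until a fixed threshold solves it. Only Lemma 1 uses the oracles, and every later step needs only a sampler. Two questions remain.

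- *Dependence on the accuracy.* The constants in our exponent are large, and the algorithm is not meant to be practical. Can the running time be polynomial in $1/\varepsilon$, at least in NON-IID?
- *Several selections.* Thinning relies on exchanging one reward for a later one that is at least as large. Is there an analogue under a cardinality or matching constraint?
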